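\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\maj}{\operatorname{MAJ}}
\newcommand{\gap}{\maj_n^{\varepsilon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Optimal Depth of Monotone Circuits\\
with Low Fan-in Gates for Approximate Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many layers of majority gates of fan-in $k$ are needed to distinguish $n$-bit strings of weight at least $(1/2+\eps)n$ from those of weight at most $(1/2-\eps)n$? Valiant's random construction spends about $\log_k(1/\eps^2)$ layers on amplifying the gap, and another $\log_k n$ layers on becoming correct on all inputs. We prove that for $n^{-1/18}\le\eps\le 1/4$ every circuit has to pay the sum of these two costs, even if its gates are arbitrary monotone functions. More precisely, a circuit of depth $d$ must satisfy $k^{d+1/4}\ge n/\eps^2$ up to a polylogarithmic factor. For $k=n^{\Omega(1)}$ this determines the optimal depth to within one layer. It also shows that, in the same range of $\eps$, the optimal size of a formula with monotone gates of fan-in $n^{o(1)}$ is $n^{1+o(1)}/\eps^2$. Earlier results on the optimality of Valiant's method concern the amplification of independent random bits. Our bound makes no assumption on how the circuit was obtained. The proof builds a Gaussian input from the circuit itself and shows that this input cuts almost all variables off from the output.
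\end{abstract}

\section{Introduction}

This paper is about the cost of assembling a large majority from small ones. The best known general method goes back to Valiant~\cite{Val84} (see also~\cite{Gol11}): take a complete tree of gates and attach a random variable to each leaf. Suppose that the gates are majorities of $k$ bits, and that the fraction of ones in the input differs from $1/2$ by at least $\eps$. The tree then works in two phases. The first $\log_k(1/\eps^2)$ or so layers raise the advantage from $\eps$ to a constant. The next $\log_k n$ layers reduce the probability of error below $2^{-n}$, after which a single tree serves all inputs. We ask whether a cleverly designed circuit can let the two phases share their layers.

For the method of amplification itself the answer is known. Boppana~\cite{Bop85} proved matching lower bounds for each of the two phases of Valiant's AND/OR construction. Dubiner and Zwick~\cite{DZ97} showed that for read-once formulas the two bounds multiply. These theorems are about a formula fed with independent random bits. They do not apply to a circuit that is merely correct on all strings of length $n$. Such a circuit may use structure that a random tree does not have. For example, it may sort blocks of variables and pass exact counts to the next layer.

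Unrestricted circuits of majority gates of fan-in $k$ were studied by Kulikov and Podolskii~\cite{KP19}. They showed that structure does help in small depth: the exact majority $\maj_n$ can be computed in depth three with $k=O(n^{2/3})$. They also proved that in depth two, correctness on all inputs requires a polynomially larger fan-in than randomized computation. Depth two was investigated further in~\cite{EGMR20,Pos17,HRRY19}. Dobrokhotova-Maikova, Kozachinskiy and Podolskii obtained fan-in $O(n^{3/5})$ in depth four~\cite{DKP23}, and a lower bound of about $2\log_k n$ on the depth of sorting networks with comparators of arity $k$~\cite{DKP22}. In large depth, we know of no construction that beats the random tree, and of no earlier lower bound for circuits that matches it for a polynomially small gap.

The promise version of majority, called approximate majority and denoted here by $\gap$, is a basic tool in derandomization~\cite{Vio09}. Formulas for it built from small majority gates are also used to construct multiparty protocols~\cite{CDI+13}. Our question is related to the theory of samplers and extractors as well. There an overhead of $1/\eps^2$ is known to be necessary when the data are combined by averaging~\cite{RT00}. We show that a hierarchy of arbitrary small monotone gates cannot avoid the same overhead. Some restriction on the gates is essential here. With arbitrary Boolean gates of fan-in $k=n^{\Omega(1)}$ one can add numbers in binary and count the ones exactly in depth $\log_k n+O(1)$ (see~\cite{LRT22} for sharp bounds in a related model).

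We obtain the following picture. Throughout, $n^{-1/18}\le\eps\le1/4$.
\begin{itemize}
\item {\em Randomized circuits.} A circuit that may err with constant probability needs only the first phase, so its depth is about $\log_k(1/\eps^2)$. This is standard. We include the calculation because the deterministic upper bound follows from it.
\item {\em Deterministic circuits.} Our main result (Theorem~\ref{thm:main}) is that any depth-$d$ circuit for $\gap$ with monotone gates of fan-in $k$ satisfies
\[
k^{d+1/4}\ \ge\ \frac{n}{\eps^2(\log n)^{O(1)}}\,.
\]
Counting the variables that a circuit must read gives only the \emph{maximum} of $\log_k n$ and $\log_k(1/\eps^2)$ as a bound on the depth. The theorem gives their \emph{sum}, which is what the random tree achieves. For $k=n^{\Omega(1)}$ the two bounds leave at most two possible values for the optimal depth.
\item {\em Formulas of arbitrary depth.} Any formula for $\gap$ with monotone gates of fan-in $n^{o(1)}$ has size at least $n^{1-o(1)}/\eps^2$. Majority gates of any unbounded fan-in $n^{o(1)}$ achieve size $n^{1+o(1)}/\eps^2$.
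\end{itemize}

We do not settle the case of exact majority. It corresponds to $\eps\approx1/n$, where the random tree has depth about $3\log_k n$. This value of $\eps$ is outside the range of our proof, and we obtain no new lower bound for $\maj_n$.

The proof of the main result assigns a small independent Gaussian to every gate and adds it to all variables below that gate. Call a gate alive if its value depends on the variables whose real values lie in a narrow window. We show that very few variables are connected to the output through alive gates. The difficulty is that gates may share variables in an arbitrary way, so large groups of them may be alive together. We prove a concentration inequality for monotone functions (Lemma~\ref{lem:key}) that deals with all such dependencies at once. Informally, gates that move together are rarely alive, since all their Gaussians act on each of them. Gates that do not move together behave as if they were independent.

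Fooling a circuit by a distribution adapted to it is also the strategy of~\cite{KP19}. The idea of biasing the input by a signed sum of vectors attached to the gates comes from Bang's solution of the plank problem~\cite{Ban51}. It was applied to a single layer of hyperplanes by Yehuda and Yehudayoff~\cite{YY21} and, with random coefficients, by Klein~\cite{Kle23}. The proof of Lemma~\ref{lem:key} uses Gaussian integration by parts in the spirit of Stein's method for concentration~\cite{Cha07}.

Section~\ref{sec:prelim} fixes the model and states the probabilistic tools. Sections~\ref{sec:rand}, \ref{sec:det} and~\ref{sec:formulas} treat the three items above in turn. Section~\ref{sec:concl} lists open problems. The proof of the main theorem is given in the body of the paper, and the auxiliary proofs are in the Appendix.

\section{Definitions and Preliminaries}\label{sec:prelim}

For $y\in\{0,1\}^n$ let $w(y)$ be the number of ones in $y$. A circuit \emph{computes} $\gap$ if it outputs $1$ whenever $w(y)\ge(1/2+\eps)n$ and outputs $0$ whenever $w(y)\le(1/2-\eps)n$.

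A \emph{$(k,d)$-circuit}, where $k\ge2$, is a circuit of depth at most $d$ in which every gate computes an arbitrary monotone Boolean function of at most $k$ inputs. The inputs of the circuit are variables and the constants $0$ and $1$. Neither the fan-out nor the number of gates is restricted. The model contains the threshold circuits of~\cite{KP19}, and it allows arbitrary nonnegative weights in the gates. The \emph{size} of a formula is the number of its leaves that are labeled by variables.

For a predicate $P$, the bit $[P]$ is $1$ exactly when $P$ holds. We write $\one_S$ for the indicator vector of a set $S$, $\one$ for the all-ones vector, and $e_b$ for the $b$-th unit vector. Vectors are compared coordinatewise. A function on $\R^M$ is \emph{monotone} if it is nondecreasing in each coordinate. All constants in asymptotic notation are absolute.

\subsection{Tail Bounds}

We use two standard forms of the Chernoff bound (see~\cite[Chapter~4]{MU05}).

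\begin{lemma}\label{lem:chernoff}
Let $Y$ be a sum of independent $0/1$ random variables. Then $\Pr[Y\le\E Y/2]\le e^{-\E Y/8}$, and $\Pr[Y\ge t]\le2^{-t}$ for every $t\ge6\,\E Y$.
\end{lemma}

\subsection{Monotone Functions of a Gaussian Vector}

The next lemma is our main tool. Consider many monotone functions of one Gaussian vector, each of which is assigned its own coordinate. The lemma bounds the number of functions that are switched on by a step along their own coordinate, but not by a step along all coordinates together. No independence between the functions is assumed.

\begin{lemma}\label{lem:key}
Let $\xi\in\R^M$ have independent $N(0,\sigma^2)$ coordinates. Let $g_{b,l}\colon\R^M\to\{0,1\}$, for $1\le b\le M$ and $1\le l\le B$, be monotone Borel functions. For $a,c>0$ let $Y$ be the number of pairs $(b,l)$ such that
\[
g_{b,l}(\xi+a e_b)=1\qquad\text{and}\qquad g_{b,l}(\xi+c\one)=0 .
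\]
Then for every integer $q\ge2$, with probability at least $1-e^{-q}$,
\[
Y\ \le\ 24q^2\,MB\left(\frac a\sigma+\frac{a}{cM}+e^{-q}\right).
\]
\end{lemma}

The proof is in Section~\ref{app:key}.

\section{Randomized Circuits}\label{sec:rand}

The following theorem is Valiant's argument, carried out with majority gates of large fan-in. We claim no novelty for it.

\begin{theorem}\label{thm:rand}
There is an absolute constant $\beta>1$ with the following property. For all $k\ge\beta$ and $d\ge1$ there is a distribution on depth-$d$ formulas of majority gates of fan-in at most $k$ that errs with probability at most $\exp(-4\eps^2(k/\beta)^d)$ on each input of $\gap$.
\end{theorem}

\begin{proof}[Proof Sketch]
Take a complete tree of majority gates with independent uniformly random variables at the leaves. If the gates of some layer err with probability $p\le1/2$, measure the quality of this layer by $-\frac12\ln(4p(1-p))$. This quantity is at least $2\eps^2$ at the leaves, and each layer multiplies it by $\Omega(k)$. Section~\ref{app:rand} contains the calculation.
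\end{proof}

Thus constant error is reached as soon as $(k/\beta)^d\ge1/\eps^2$. Conversely, in our range of $\eps$ a randomized algorithm with error at most $1/3$ has to read $\Omega(1/\eps^2)$ bits~\cite{CEG95}, so it needs $k^d=\Omega(1/\eps^2)$. Neither bound depends on $n$.

\section{Deterministic Circuits}\label{sec:det}

\subsection{Upper Bound}

A union bound over at most $2^n$ inputs turns Theorem~\ref{thm:rand} into a deterministic circuit.

\begin{corollary}\label{cor:upper}
If $(k/\beta)^d\ge n/\eps^2$, then $\gap$ is computed by a depth-$d$ formula of majority gates of fan-in at most $k$.
\end{corollary}

\subsection{Lower Bound}

We now show that this construction is essentially the best possible.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all sufficiently large $n$. If $n^{-1/18}\le\eps\le1/4$ and a $(k,d)$-circuit computes $\gap$, then
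\[
k^{d+1/4}\ \ge\ \frac{n}{\eps^2(\ln n)^{C}}\,.
\]
\end{theorem}

Taking logarithms in Theorem~\ref{thm:main} and Corollary~\ref{cor:upper} gives the optimal depth.

\begin{corollary}\label{cor:depth}
Let $n^{-1/18}\le\eps\le1/4$ and $t=\log_k(n/\eps^2)$. Let $d^*$ be the least depth of a circuit for $\gap$ with gates of fan-in at most $k$, where the gates are either majorities or arbitrary monotone functions.
\begin{enumerate}
\item If $k\to\infty$ and $k=n^{o(1)}$, then $d^*=(1+o(1))\,t$.
\item If $\log k=\omega(\sqrt{\log n})$, then $t-1/4-o(1)\le d^*\le t+1+o(1)$.
\end{enumerate}
\end{corollary}

The exponent $d+1/4$ cannot be replaced by $d$ for all depths. In depth two one can split the input into blocks of size $\sqrt{n/\eps}$, compute $O(1/\eps)$ evenly spaced thresholds of each block, and apply a threshold gate to the results. This gives $k^2=O(n/\eps)$.

We prove Theorem~\ref{thm:main} in the remainder of this section. It may help to keep in mind the case in which every variable is read $D$ times and $k$ is much smaller than $D$. Our aim is then to fool the circuit with a gap of roughly $1/\sqrt D$.

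\subsubsection{Normalizing a formula}

We may assume that
\begin{equation}\label{eq:k}
k\ge(\ln n)^{5000}\qquad\text{and}\qquad n/4<k^d\le n^2 .
\end{equation}
Indeed, suppose that $k$ is smaller, and let $\ell$ be the least integer with $k'=k^\ell\ge(\ln n)^{5000}$. A composition of $\ell$ layers is a monotone gate of fan-in at most $k'$. So we obtain a $(k',d')$-circuit with $d'=\lceil d/\ell\rceil$. We have $(k')^{d'+1/4}\le k^d(k')^{5/4}$ and $k'\le(\ln n)^{10000}$, so the bound for the new circuit implies the bound for the old one with a larger $C$. Next, if $k^d>n^2$, there is nothing to prove. Finally, the circuit reads more than $n/4$ variables. Otherwise it could not distinguish the all-zeros input from the input that has ones on all unread variables. Note that~\eqref{eq:k} gives $d\le2\log_2n$.

Unfold the circuit into a formula. By adding identity gates and constant inputs that are ignored, make the formula a complete $k$-ary tree of depth $d$. The leaves form level $0$ and the root forms level $d$. Put
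\[
D=8k^d/n>2 .
\]
Fewer than $n/8$ variables label more than $D$ leaves. Choose a set of at most $n/8+1$ variables that contains all of them and has even size. Fix half of this set to $0$ and the other half to $1$. The remaining $n'\ge n/2$ variables are called \emph{free}.

For a node $v$ let $X(v)$ be the set of free variables that occur below $v$. On any one level, a free variable belongs to $X(v)$ for at most $D$ nodes $v$.

\subsubsection{A random input}

Set
\[
\delta=\frac1{\sqrt{Dd}}\,,\qquad \rho=\delta k^{-1/8},\qquad q=\lceil\ln^2n\rceil .
\]
For each free variable $i$ take $z_i\sim N(0,1)$. For each node $v$ on the levels $1,\dots,d$ take $\eta_v\sim N(0,\delta^2)$. All these random variables are independent. Define a real vector, indexed by the free variables, by
\begin{equation}\label{eq:x}
x=z+\sum_v\eta_v\one_{X(v)} .
\end{equation}
For $t\in\R$ let $y(t)\in\{0,1\}^n$ be the input in which each free variable $i$ equals $[x_i>t]$ and the other variables have their fixed values.

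Let $c_1\in(0,1)$ be one tenth of the minimum of the standard normal density on $[-13,13]$. If $c_1\rho<2\eps$, then $Ddk^{1/4}>c_1^2/(4\eps^2)$. This says that $k^{d+1/4}=\Omega(n/(d\eps^2))$, and the theorem follows. So we assume that
\begin{equation}\label{eq:assume}
c_1\rho\ge2\eps,\qquad\text{and in particular}\qquad \rho\ge n^{-1/18},
\end{equation}
and we derive a contradiction.

Let $\Theta$ be the set of multiples of $\rho/2$ in $[-8,8]$. We first find a narrow window of thresholds that contains both a $0$-input and a $1$-input of $\gap$, with room to spare.

\begin{lemma}\label{lem:window}
With probability at least $1/2-o(1)$ there is $\theta\in\Theta$ such that
\[
w(y(\theta-\rho))\ge n/2+c_1\rho n\qquad\text{and}\qquad w(y(\theta+\rho))\le n/2-c_1\rho n .
\]
\end{lemma}

\begin{proof}
Let $m_i=x_i-z_i$. It is a sum of at most $Dd$ of the variables $\eta_v$, so $\E m_i^2\le1$. With probability at least $1/2$ the average of $m_i^2$ over the free variables is at most $2$. Fix such an $\eta$. Then $|m_i|\le4$ for at least $7n'/8$ free variables, and the $x_i$ are independent.

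Each of these $7n'/8$ values $x_i$ falls into $[-7,7]$ with probability more than $0.99$. It falls into any given interval of length $\rho/2$ inside $[-9,9]$ with probability at least $5c_1\rho$. The expected number of values in such an interval is therefore at least $\frac7{16}n\cdot5c_1\rho>2c_1\rho n$. By Lemma~\ref{lem:chernoff} and~\eqref{eq:assume}, two things hold with probability $1-o(1)$:
\begin{itemize}
\item more than $3n'/4$ of the $x_i$ lie in $[-7,7]$;
\item every interval $(l\rho/2,(l+1)\rho/2]\subseteq[-9,9]$, $l\in\mathbb Z$, contains at least $c_1\rho n$ of the $x_i$.
\end{itemize}

Choose $\theta\in\Theta$ so that the $\lceil n'/2\rceil$-th smallest $x_i$ lies in $(\theta,\theta+\rho/2]$. At least $n'/2$ values exceed $\theta$, and another $c_1\rho n$ lie in $(\theta-\rho/2,\theta]$. At least $n'/2$ values are at most $\theta+\rho/2$, and another $c_1\rho n$ lie in $(\theta+\rho/2,\theta+\rho]$. Since exactly half of the fixed variables are ones, the lemma follows.
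\end{proof}

\subsubsection{Analysis}

The following notions depend on a threshold $\theta\in\Theta$. A free variable $i$ is \emph{alive} if $\theta-\rho<x_i\le\theta+\rho$. A node is \emph{alive} if it outputs $1$ on $y(\theta-\rho)$ and $0$ on $y(\theta+\rho)$. Let
\[
s_0=\lceil\log_k(1/\rho)\rceil .
\]
Since $\delta\le1$, we have $k\le\rho^{-8}$. Hence $k^{s_0}<k/\rho\le\rho^{-9}\le\sqrt n$, and so $1\le s_0<d$.

A node on level $s_0$ is \emph{connected} if it is alive and all its ancestors are alive. Let $R$ be the set of alive variables that belong to $X(u)$ for some connected node $u$. Inside the window, only these variables can affect the output.

\begin{lemma}\label{lem:relevant}
Let $y$ be obtained from $y(\theta-\rho)$ by setting the variables of $R$ to $0$. Then the formula has the same value on $y$ and on $y(\theta+\rho)$.
\end{lemma}

\begin{proof}
Write $y^+=y(\theta-\rho)$ and $y^-=y(\theta+\rho)$, so that $y^-\le y\le y^+$. Consider the nodes $v$ on levels $s_0,\dots,d$ all of whose proper ancestors are alive. The root is one of them. We show that $v(y)=v(y^-)$ for these nodes, by induction on the level.

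If $v$ is not alive, then $v(y^-)=v(y^+)$, and we are done by monotonicity. If $v$ is alive and lies on level $s_0$, then it is connected, so $y$ and $y^-$ agree on $X(v)$. If $v$ is alive and lies on a higher level, then the induction hypothesis applies to all its children.
\end{proof}

It remains to prove that $|R|=o(\rho n)$. We start with the contribution of a single node.

\begin{lemma}\label{lem:bottom}
With probability $1-o(1)$, for every $\theta\in\Theta$ and every node $u$ on level $s_0$, the set $X(u)$ contains at most $q\rho k^{s_0}$ alive variables.
\end{lemma}

\begin{proof}
Given $\eta$, the variables are alive independently, each with probability at most $2\rho/\sqrt{2\pi}\le\rho$. We have $|X(u)|\le k^{s_0}$ and $\rho k^{s_0}\ge1$. By Lemma~\ref{lem:chernoff}, the bound fails for a given pair $(\theta,u)$ with probability at most $2^{-q}$. There are at most $n^3$ pairs.
\end{proof}

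To count connected nodes, we classify an alive node by the size of the group of nodes with which it moves. Let $u$ be a node on level $s\ge s_0$. For $0\le j\le d-s$, let $U_j(u)$ be the set of nodes on level $s$ that have the same ancestor on level $s+j$ as $u$. Thus $U_0(u)=\{u\}$ and $|U_j(u)|=k^j$. Let $g_u(\eta)$ be the value of $u$ on the input $y(\theta+2\rho)$. For fixed $z$, this is a monotone function of $\eta$ by~\eqref{eq:x}. Put
\[
a_j=3\rho\,k^{-3j/4},
\]
and say that $u$ is \emph{$j$-movable} if $g_u(\eta+a_j\one_{U_j(u)})=1$. Finally, let $H$ be the least integer with $k^{3H/4}\ge3D$. Then
\begin{equation}\label{eq:H}
H\ge1\qquad\text{and}\qquad k^{H-1}<(3D)^{4/3}.
\end{equation}

\begin{lemma}\label{lem:reach}
Let $u$ be an alive node on level $s$, where $s_0\le s\le d-H$. Then $u$ is $0$-movable and is not $H$-movable.
\end{lemma}

\begin{proof}
Adding $a_0=3\rho$ to $\eta_u$ increases $x_i$ by $3\rho$ for all $i\in X(u)$. After this change, $g_u$ equals the original value of $u$ on $y(\theta-\rho)$, which is $1$.

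Adding $a_H\le\rho/D$ to $\eta_v$ for all $v\in U_H(u)$ increases each $x_i$ by at most $\rho$, because $i$ belongs to at most $D$ of the sets $X(v)$. After this change, $g_u$ is at most the original value of $u$ on $y(\theta+\rho)$, which is $0$.
\end{proof}

For a node $u$ as in Lemma~\ref{lem:reach}, define its \emph{reach} as the least $h$ for which $u$ is not $h$-movable. So the reach is an integer between $1$ and $H$. The central step of the proof is that nodes of reach $h$ are rare below every node that lies $h$ levels higher.

\begin{lemma}\label{lem:rare}
With probability $1-o(1)$ the following holds for all $\theta\in\Theta$, all $s_0\le s\le d-H$, all $1\le h\le H$, and all nodes $v$ on level $s+h$. Among the $k^h$ descendants of $v$ on level $s$, at most $120q^2k^{7h/8}$ are alive and have reach $h$.
\end{lemma}

\begin{proof}
Fix $\theta$, $s$, $h$ and $v$. Let $U$ be the set of descendants of $v$ on level $s$, and let $j=\lfloor h/2\rfloor<h$. The sets $U_j(u)$, $u\in U$, partition $U$ into $M=k^{h-j}$ blocks of size $B=k^j$.

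Let $\xi_b$ be the average of $\eta_u$ over the nodes $u$ of block $b$. Condition on $z$, on all $\eta_u$ with $u\notin U$, and on all differences $\eta_u-\xi_b$, where $u$ lies in block $b$. The mean of independent identically distributed Gaussians is independent of their deviations from it. So after the conditioning the $\xi_b$ are still independent $N(0,\sigma^2)$ variables, where $\sigma=\delta k^{-j/2}$. Each $g_u$, $u\in U$, becomes a monotone function of $\xi\in\R^M$.

A node $u$ of reach $h$ is $j$-movable and not $h$-movable. If $u$ lies in block $b$, this means that
\[
g_u(\xi+a_je_b)=1\qquad\text{and}\qquad g_u(\xi+a_h\one)=0 .
\]
We apply Lemma~\ref{lem:key} with $a=a_j$ and $c=a_h$. Since $(h-1)/2\le j\le h/2$,
\[
\frac a\sigma=3k^{-1/8-j/4}\le3k^{-h/8}
\qquad\text{and}\qquad
\frac a{cM}=k^{-(h-j)/4}\le k^{-h/8}.
\]
Also $e^{-q}\le k^{-h/8}$, because $k^h\le n^2$. Hence, with probability at least $1-e^{-q}$, the number of nodes in question is at most $24q^2k^h\cdot5k^{-h/8}$. There are only polynomially many choices of $\theta$, $s$, $h$ and $v$, and a union bound finishes the proof.
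\end{proof}

\begin{lemma}\label{lem:count}
If the conclusion of Lemma~\ref{lem:rare} holds, then for every $\theta\in\Theta$ the number of connected nodes is at most
\[
(240q^2)^d\cdot k^{d-s_0}\cdot k^{-(d-s_0-H+1)/8}.
\]
\end{lemma}

\begin{proof}
Let $u_0$ be a connected node. We walk from it towards the root in jumps. Suppose that we are at a node $u_m$ on level $s_m$. This node is alive. If $s_m\le d-H$, then $u_m$ has some reach $h_m$, and we jump to its ancestor $u_{m+1}$ on level $s_{m+1}=s_m+h_m$. Otherwise we stop. The walk ends at a node $u_r$ on a level $s_r$ with $d-H+1\le s_r\le d$.

There are at most $2^d$ possible sequences $s_0<s_1<\dots<s_r$. Fix one of them, and count the walks from the top down. There are $k^{d-s_r}$ choices for $u_r$. Given $u_{m+1}$, Lemma~\ref{lem:rare} leaves at most $120q^2k^{7(s_{m+1}-s_m)/8}$ choices for $u_m$. So the number of possible starting nodes $u_0$ is at most
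\[
(120q^2)^d\,k^{d-s_r}\,k^{7(s_r-s_0)/8}=(120q^2)^d\,k^{d-s_0}\,k^{-(s_r-s_0)/8}.
\]
It remains to use $s_r\ge d-H+1$ and to sum over the sequences.
\end{proof}

\subsubsection{Tuning the parameters}

With positive probability the conclusions of Lemmas~\ref{lem:window}, \ref{lem:bottom} and~\ref{lem:rare} hold together. Fix such an outcome, and take the threshold $\theta$ from Lemma~\ref{lem:window}. By Lemmas~\ref{lem:bottom} and~\ref{lem:count},
\[
|R|\ \le\ q(240q^2)^d\cdot\rho k^d\cdot\left(\frac{k^{s_0}k^{H-1}}{k^d}\right)^{1/8}.
\]
Substituting $k^d=Dn/8$, the bound $k^{s_0}<k/\rho$, and~\eqref{eq:H}, we get
\begin{equation}\label{eq:R}
\frac{|R|}{\rho n}\ =\ O\!\left(q(240q^2)^d\left(\frac{D^{25/3}\,k}{\rho n}\right)^{1/8}\right).
\end{equation}
We have $D\le\delta^{-2}=\rho^{-2}k^{-1/4}$, and therefore $D^{25/3}k\le\rho^{-50/3}$. By~\eqref{eq:assume}, the last factor in~\eqref{eq:R} is at most
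\[
\left(\rho^{-53/3}/n\right)^{1/8}\le\left(n^{53/54-1}\right)^{1/8}=n^{-1/432}.
\]
For large $n$ we have $240q^2\le(\ln n)^5$. So~\eqref{eq:k} gives $(240q^2)^d\le k^{d/1000}\le n^{1/500}$. Altogether $|R|=o(\rho n)$, and for large $n$ we have $|R|\le c_1\rho n/2$.

Let $y$ be the input from Lemma~\ref{lem:relevant}. By Lemma~\ref{lem:window} and~\eqref{eq:assume},
\[
w(y)\ge n/2+c_1\rho n/2\ge(1/2+\eps)n
\qquad\text{and}\qquad
w(y(\theta+\rho))\le(1/2-\eps)n .
\]
The formula must therefore distinguish these two inputs, but by Lemma~\ref{lem:relevant} it does not. This contradiction proves Theorem~\ref{thm:main}.

\section{Formulas of Arbitrary Depth}\label{sec:formulas}

Since Theorem~\ref{thm:main} allows all monotone functions as gates, it also bounds the size of formulas of any shape.

\begin{theorem}\label{thm:formula}
Let $n^{-1/18}\le\eps\le1/4$ and $k=n^{o(1)}$. Every formula for $\gap$ with monotone gates of fan-in at most $k$ has size at least $n^{1-o(1)}/\eps^2$. If in addition $k\to\infty$, then size $n^{1+o(1)}/\eps^2$ is achieved by a formula of majority gates.
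\end{theorem}

\begin{proof}[Proof Sketch]
The upper bound is Corollary~\ref{cor:upper}. For the lower bound we balance the formula using gates of a somewhat larger fan-in $k'=n^{o(1)}$. A formula of size $S$ turns into a circuit of depth $(1+o(1))\log_{k'}S+O(1)$, to which Theorem~\ref{thm:main} applies. The details are in Section~\ref{app:formula}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:concl}

We have shown that for $\eps\ge n^{-1/18}$ a random tree of majority gates has essentially optimal depth among all circuits with monotone gates of the same large fan-in. The main problem that remains is to find how far this extends. If the optimal depth is $(1+o(1))\log_k(n/\eps^2)$ all the way down to $\eps=1/n$, then the optimal fan-in for exact majority in depth $d$ is $n^{(3+o(1))/d}$ as $d\to\infty$.

We have not tried to optimize the constant $1/18$. Reaching exact majority, however, seems to need a new idea. Our input moves a gate by shifting all the variables below it. This does not separate two gates that both read every variable, and in a formula of cubic size most layers may consist of such gates.

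A second question is the exact dependence on $\eps$ in each fixed depth. The example after Corollary~\ref{cor:depth} shows that in depth two it differs from the dependence in large depth.

Finally, monotonicity is used throughout our proof, and the theorem fails for arbitrary Boolean gates. We do not know whether it holds for majority gates with negations.

\section{Appendix: Omitted Proofs}

\subsection{Technical Lemmas}\label{app:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We replace the indicators counted by $Y$ with Lipschitz functions, and then bound the $q$-th moment of their sum.

{\em Smoothing.} For $u=(b,l)$ let
\[
E_u=\{\zeta\in\R^M\colon g_u(\zeta+ae_b)=1,\ g_u(\zeta+c\one)=0\}.
\]
Let $\dist$ denote the $\ell_\infty$ distance, and define
\[
F_u(\zeta)=\max\left\{\exp\left(-\frac{2q}{c}\dist(\zeta,E_u)\right),\ e^{-q}\right\}-e^{-q}.
\]
If $E_u$ is empty, we put $F_u=0$. These functions have three properties.
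\begin{enumerate}
\item We have $0\le F_u\le1$ everywhere, and $F_u\ge1/2$ on $E_u$.
\item The function $\ln(F_u+e^{-q})$ is $(2q/c)$-Lipschitz in the $\ell_\infty$ norm. Hence $F_u$ is Lipschitz, and $\|\nabla F_u\|_1\le\frac{2q}c(F_u+e^{-q})$ almost everywhere.
\item On every line parallel to $e_b$, the set where $F_u>0$ is contained in an interval of length $a$.
\end{enumerate}
To check the third property, suppose that $F_u(\zeta)>0$. Then some $\zeta'\in E_u$ is at distance less than $c/2$ from $\zeta$, so $\zeta'\le\zeta+\frac c2\one\le\zeta'+c\one$. By monotonicity,
\[
g_u\left(\zeta+\tfrac c2\one\right)=0\qquad\text{and}\qquad g_u\left(\zeta+\tfrac c2\one+ae_b\right)=1 .
\]
For $t\ge a$, the second equality shows that the first one fails at the point $\zeta+te_b$. Hence $F_u(\zeta+te_b)=0$, as required.

{\em Integration by parts.} Let $A=\sum_uF_u$. By the first property, $Y\le2A(\xi)$. By the second, almost everywhere
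\begin{equation}\label{eq:grad}
\|\nabla A\|_1\le\frac{2q}{c}\left(A+MBe^{-q}\right).
\end{equation}
For $u=(b,l)$ put $\Phi_u(\zeta)=\int_{-\infty}^0F_u(\zeta+te_b)\,dt$. Then $\partial_b\Phi_u=F_u$, and $0\le\Phi_u\le a$ by the first and third properties. The function $\Phi_uA^{q-1}$ is bounded, and it is Lipschitz in the $b$-th coordinate. Gaussian integration by parts in this coordinate gives
\[
\E\left[\partial_b(\Phi_uA^{q-1})\right]=\sigma^{-2}\,\E\left[\xi_b\Phi_uA^{q-1}\right],
\]
where all functions are evaluated at $\xi$. Therefore
\[
\E\left[F_uA^{q-1}\right]\le\frac a{\sigma^2}\,\E\left[|\xi_b|A^{q-1}\right]+aq\,\E\left[A^{q-2}|\partial_bA|\right].
\]
We sum this over all $u$. Each $b$ occurs $B$ times, so~\eqref{eq:grad} yields
\[
\E A^q\le\frac{aB}{\sigma^2}\,\E\left[\|\xi\|_1A^{q-1}\right]+\frac{2q^2aB}{c}\,\E\left[A^{q-1}+MBe^{-q}A^{q-2}\right].
\]

{\em The moment bound.} Let $m=(\E A^q)^{1/q}$. Since $(\E|\xi_b|^q)^{1/q}\le\sigma\sqrt q$, we have $(\E\|\xi\|_1^q)^{1/q}\le M\sigma\sqrt q$. By H{\"o}lder's inequality,
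\[
m^q\le\frac{\sqrt q\,aMB}{\sigma}\,m^{q-1}+\frac{2q^2aB}{c}\left(m^{q-1}+MBe^{-q}m^{q-2}\right).
\]
If $m>MBe^{-q}$, the last bracket is at most $2m^{q-1}$, and we can divide by $m^{q-1}$. So in all cases
\[
m\le MB\left(\frac{\sqrt q\,a}{\sigma}+\frac{4q^2a}{cM}+e^{-q}\right).
\]
By Markov's inequality applied to $A^q$, we have $A(\xi)\le em$ with probability at least $1-e^{-q}$. The lemma follows, since $Y\le2A(\xi)$ and $8e<24$.
\end{proof}

\subsection{Randomized Circuits}\label{app:rand}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
By increasing $\beta$ we may assume that $k$ is odd and $k\ge13$. Take the complete $k$-ary tree of $\maj_k$ gates of depth $d$, and label its leaves by independent uniformly random variables. Fix an input of $\gap$. Let $p_j$ be the probability that a node on level $j$ differs from the correct answer. Then $p_0\le1/2-\eps$, and $p_j\le1/2$ for all $j$.

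For $p=(1-b)/2\le1/2$ put
\[
I(p)=-\tfrac12\ln(4p(1-p))=-\tfrac12\ln(1-b^2).
\]
We have $I(p)\ge b^2/2$ and $p\le e^{-2I(p)}$. In particular, $I(p_0)\ge2\eps^2$. So it is enough to prove that $I(p_{j+1})=\Omega(kI(p_j))$. Write $p_j=(1-b)/2$, $p_{j+1}=(1-b')/2$ and $I=I(p_j)$.

First suppose that $kI\ge3$. Each pattern in which more than half of the $k$ children err has probability at most $(p_j(1-p_j))^{k/2}$. There are fewer than $2^k$ patterns, so $p_{j+1}\le e^{-kI}$. Hence
\[
I(p_{j+1})\ge(kI-\ln4)/2\ge kI/4 .
\]

Now suppose that $kI<3$. Then $b^2\le2I<1/2$, which implies $I\le b^2$. Differentiating the binomial tail gives
\[
b'=\int_0^b k\binom{k-1}{(k-1)/2}2^{-(k-1)}(1-t^2)^{(k-1)/2}\,dt .
\]
On the interval of integration we have $(1-t^2)^{(k-1)/2}\ge e^{-kI}>e^{-3}$. Hence $b'=\Omega(b\sqrt k)$, and $I(p_{j+1})\ge(b')^2/2=\Omega(kI)$.
\end{proof}

\subsection{Formulas of Arbitrary Depth}\label{app:formula}

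We need a version of the standard balancing of monotone formulas~\cite{Weg83} in which the formula is cut into many pieces at once.

\begin{lemma}\label{lem:balance}
Let $t\ge2$ be an integer. A formula of size $S\ge2$ with monotone gates of fan-in at most $k$ is equivalent to a $(4kt,\lceil\log_tS\rceil)$-circuit.
\end{lemma}

\begin{proof}
A formula of size at most $t$ can be replaced by a single gate. By induction, it is enough to express a formula of size $S>t$ as a monotone function of at most $4kt$ formulas of size at most $S/t$.

We mark nodes from the bottom up. A node gets a mark of the first kind if more than $S/t$ variable leaves lie below it without lying below an already marked node. Otherwise it gets a mark of the second kind if the subtrees of at least two of its children contain marked nodes. In the end we also mark the root. No leaf is marked, because $S/t>1$.

Marks of the first kind correspond to disjoint sets of leaves, so there are fewer than $t$ of them. Marks of the second kind are branching points of the tree spanned by the marks of the first kind, so there are fewer than $t$ of these as well. In total there are at most $2t$ marked nodes.

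Let $u$ be an unmarked child of a marked node. The least common ancestor of two marked nodes is marked, so the subtree of $u$ contains at most one topmost marked node $v$. If there is none, the subformula at $u$ has size at most $S/t$. Otherwise, replace $v$ in this subformula by the constants $0$ and $1$. We obtain formulas $f_0\le f_1$ of size at most $S/t$ such that $u=f_0\vee(f_1\wedge v)$.

This produces at most $2t\cdot k\cdot2$ formulas of size at most $S/t$. Going through the marked nodes from the bottom up, we express each of them, and finally the root, as a monotone function of these formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Consider a formula of size $S$ for $\gap$. We may assume that $S\le n^2$. Let $t=\lceil\exp(\sqrt{\ln n\cdot\ln(4k)})\rceil$. Since $k=n^{o(1)}$, we have $4k=t^{o(1)}$ and $t=n^{o(1)}$. By Lemma~\ref{lem:balance} and Theorem~\ref{thm:main},
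\[
\frac{n}{\eps^2(\ln n)^C}\le(4kt)^{\log_tS+5/4}=S^{1+o(1)}n^{o(1)}=S\,n^{o(1)} .
\]
This is the lower bound.

For the upper bound, take the least $d$ with $(k/\beta)^d\ge n/\eps^2$. Since $k\to\infty$, we have $d=o(\log n)$. So the formula from Corollary~\ref{cor:upper} has size at most $k^d\le k\beta^dn/\eps^2=n^{1+o(1)}/\eps^2$.
\end{proof}

\end{document}
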